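\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
{\Large\bf A Dynamical Unit of Time and Relaxation of the Cosmological Constant at Fixed Gravitational Coupling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A running conversion factor between gravitational and atomic units can make a cosmological term fall as $t^{-2}$, but it also makes Newton's constant run. We obtain the same decay with matter minimally coupled and Newton's constant fixed. The running factor now relates the atomic unit of time to a unit defined by the four-volume of the Universe, in a covariant theory with a preferred foliation. For a vacuum energy of any size and sign we prove three results. First, the net cosmological term obeys a $t^{-2}$ bound in the full nonlinear theory, with no symmetry assumed, as long as the Universe expands and is not dominated by positive spatial curvature. The coefficient depends only on the couplings. Second, every flat Friedmann solution containing matter tends to a power law. Depending on one coupling, this global attractor is either accelerating or has the expansion law of the dominant fluid, so that radiation and matter eras need no tuning of initial data. Third, linear perturbations of all these Friedmann solutions are regular and free of ghost and gradient instabilities, and dust clusters at the standard rate on the Einstein--de Sitter attractor. The observed scale of dark energy can be accommodated but is not explained.
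\end{abstract}

\section{Introduction}

The vacuum energy expected from particle physics exceeds the observed cosmological term by many orders of magnitude, and fields that settle to constant values cannot remove it without fine tuning \cite{wein}. One may instead look for a term that is small because the Universe is old. Following Dirac's distinction between gravitational and atomic units \cite{dirac}, Bisabr \cite{bis} placed gravity and matter in different conformal frames. For a monomial potential, and with the matter field held constant, he found a power-law solution on which the cosmological term falls as $t^{-2}$. As in the earlier models of Dolgov and Ford \cite{dolgov}, the price is a running gravitational coupling. Bounds on the suppression that this route can achieve in a finite time were recently given in \cite{bis2}.

Other adjustment mechanisms go further. The vector model of \cite{ek} approaches flat spacetime with standard Newtonian gravity. The Fab Four \cite{fab} screen any vacuum energy, but they screen matter too. There, as in \cite{bauer}, eras resembling the standard ones are built into the gravitational sector. The model of \cite{brax} recovers these eras but keeps a running conformal coupling to matter, while in \cite{evnin} matter is inserted after the relaxation has ended. A recent vector model cancels the vacuum energy but does not return to a hot big bang \cite{tian}. Sequestering \cite{seq} uses global constraints in place of relaxation.

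Closest to the present work are the models with minimally coupled matter and a linear scalar potential \cite{al,kt,ab}. Their attractors are empty spacetimes, and a matter era is a transient found for suitable initial data. In \cite{kt}, for example, it is obtained by setting $3H^2$ equal to the matter density initially, and it is absent for fast-roll data. In the main examples of \cite{al,kt} the squared sound speed also turns negative eventually. The cancellation is established in these papers for homogeneous backgrounds, by local or asymptotic analysis and numerical integration.

We give a model in which the matter era is itself the attractor, for all homogeneous initial data, and in which the $t^{-2}$ law can be proved without assuming homogeneity. We know of no earlier model with constant gravitational coupling for which either has been shown. Section 2 identifies the limits of conformal damping and introduces a different running unit. Section 3 gives the action and proves the three results. Section 4 discusses what remains open. We use the signature $(-+++)$ and set the bare reduced Planck mass to one.

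\section{Running units and the cosmological term}

\subsection{Matter in a running conformal frame}

In \cite{bis} a scalar field $\bar\phi$ with potential $\mathcal V>0$ couples to $\bar g_{\mu\nu}=e^{-2\sigma}g_{\mu\nu}$:
\begin{equation}
S=\int d^4x\sqrt{-g}\,\Big\{\tfrac12R-\tfrac12e^{-2\sigma}(\nabla\bar\phi)^2-e^{-4\sigma}\mathcal V(\bar\phi)\Big\}.
\label{old}
\end{equation}
This model can be solved without approximation. Varying $\sigma$ gives $-\frac12e^{-2\sigma}(\nabla\bar\phi)^2=2e^{-4\sigma}\mathcal V$. The energy density is therefore $3e^{-4\sigma}\mathcal V$ and the pressure is $e^{-4\sigma}\mathcal V$. For every positive potential, an expanding flat Friedmann--Robertson--Walker (FRW) solution has
\begin{equation}
a\propto t^{1/2},\qquad e^{-4\sigma}\mathcal V=\frac1{4t^2}.
\end{equation}
So the $t^{-2}$ law is exact, but there is neither a dust era nor acceleration. The accelerating solutions of \cite{bis} belong to the reduced action obtained by freezing $e^{-\sigma}\bar\phi$ before the variation.

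A second obstacle affects the reduced action as well and is well known \cite{wein,bis2}. A particle of mass $m$ in atomic units has mass $me^{-\sigma}$ in gravitational units. If a constant vacuum energy $\rho_v$ is damped as $e^{-4\sigma}\rho_v\propto t^{-2}$, then $Gm^2\propto1/t$, which lunar laser ranging excludes \cite{llr}. Moreover, the ratio of the vacuum energy to the fourth power of the mass never changes. We therefore take the running factor out of the matter sector.

\subsection{A unit of time from the four-volume}

An expanding Universe has a macroscopic unit of time that does not involve $G$. It is the four-volume to the past of a slice divided by the three-volume of the slice. Let $\ell=e^{2\sigma}$ be its value in Planck units, which now differ from atomic units by a constant. In an FRW spacetime
\begin{equation}
\ell=a^{-3}\int^t a^3dt,\qquad\text{that is,}\qquad \dot\ell+3H\ell=1 .
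\label{clock}
\end{equation}
For a power-law expansion $\ell\propto t$. A constant density $w$ in the frame $\bar g_{\mu\nu}$ then appears as $we^{-4\sigma}=w/\ell^2\propto t^{-2}$, just as in \cite{bis}.

The reason for this choice is that the four-volume is canonically conjugate to the cosmological constant \cite{ht}. The field that enforces (\ref{clock}) adds directly to $\rho_v$, and it must evolve as soon as the action depends on $\ell$. Dark energy densities set by the age or the four-volume of the Universe have been considered before \cite{age}. Here such a term serves to drive the cancellation of $\rho_v$.

\section{Relaxation with universal gravitational coupling}

\subsection{The action and the field equations}

Let $U$ be a scalar field with timelike gradient, and orient time so that $U$ increases. This is a discrete choice, like that of the expanding branch in General Relativity. Define
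\[
N=[-(\nabla U)^2]^{-1/2},\quad u_\mu=-N\nabla_\mu U,\quad K=\nabla_\mu u^\mu,\quad a_\mu=u^\nu\nabla_\nu u_\mu .
\]
Our action is
\begin{equation}
S=\int d^4x\sqrt{-g}\,\Big\{\frac R2+\frac{1+b}{3}K^2+\frac\alpha2a_\mu a^\mu-U-\frac{\ell}{N}-W(\ell)-\rho_v\Big\}+S_m[g],
\label{act}
\end{equation}
with constants $b>0$ and $0<\alpha<2$, an auxiliary field $\ell>0$, and
\begin{equation}
W(\ell)=\int_\ell^\infty\frac{2w(x)}{x^3}\,dx,\qquad 0<w_-\le w(\ell)\le w_+,\qquad W''>0 .
\label{W}
\end{equation}
The function $w$ is smooth. The basic case is constant $w$, for which $W=w/\ell^2$. We have separated the vacuum energy $\rho_v$ from the matter action $S_m$. It enters only through the net cosmological term
\begin{equation}
\Lambda=U+\rho_v .
\end{equation}
All matter couples to $g_{\mu\nu}$ alone, so test bodies fall universally and particle masses are constant.

The ingredients of (\ref{act}) are known separately. The first three terms are khronometric gravity \cite{bps}. The linear potential is the one used in \cite{al,kt,ab}, and $\ell/N$ has the square-root form of the cuscuton \cite{cusc}. The condition $b>0$ selects the branch $\lambda<1/3$ of Ho\v rava gravity. This branch is ghost-free, but it is usually discarded because the density enters its Friedmann equation with the wrong sign \cite{mina}. We shall see that, once $\Lambda$ is dynamical, this sign is what makes the matter era stable.

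Take $U$ as the time coordinate, so that $N$ is the lapse. Let $h_{ij}$ be the metric of a slice, $D_i$ its connection, $\mathcal R$ its scalar curvature, and $\Sigma^2$ the square of its traceless extrinsic curvature. Up to a boundary term,
\begin{equation}
S=\int dU\,d^3x\sqrt h\,\Big\{N\Big[\frac{\Sigma^2+\mathcal R+\alpha a_ia^i}2+\frac b3K^2-\Lambda-W\Big]-\ell\Big\}+S_m ,
\label{adm}
\end{equation}
where $a_i=D_i\ln N$. Let $\rho$ and $P$ be the energy density and mean pressure of matter measured by $u^\mu$. Varying $\ell$ and $N$ gives
\begin{equation}
N=-\frac1{W'(\ell)}=\frac{\ell^3}{2w},
\label{lapse}
\end{equation}
\begin{equation}
\frac{\mathcal R}2-\frac\alpha2a_ia^i-\alpha D_ia^i=\frac{\Sigma^2}2+\frac b3K^2+\Lambda+W+\rho .
\label{ham}
\end{equation}

Suppose that the slices are compact without boundary. Define
\[
V=\int\sqrt h\,d^3x,\qquad T=\int\ell\sqrt h\,d^3x,\qquad Y=\int K\sqrt h\,d^3x ,
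\]
and write $\av{\cdot}$ for the volume average, so that $\av\ell=T/V$. A variation $\delta U=f(U)$ in (\ref{act}) leaves $u^\mu$ unchanged and yields
\begin{equation}
\frac{dT}{dU}=V\av N .
\label{dT}
\end{equation}
Thus $T$ is the four-volume up to a constant, which generalizes (\ref{clock}).

Next take $\delta h_{ij}=\epsilon(U)h_{ij}$ at fixed lapse and shift $N^i$. Then $\delta\sqrt h=\frac32\epsilon\sqrt h$, $\delta K=3\epsilon'/2N$, $\delta\Sigma^2=0$, and $\mathcal R+\alpha a_ia^i$ is multiplied by $1-\epsilon$. The resulting equation is
\[
b\frac{dY}{dU}=V\Big\langle N\Big[\frac32\Big(\frac{\Sigma^2}2+\frac b3K^2-\Lambda-W+P\Big)+\frac{\mathcal R+\alpha a_ia^i}4\Big]\Big\rangle-\frac32T .
\]
Multiplied by $N$ and averaged, the left side of (\ref{ham}) equals $\frac12\av{N(\mathcal R+\alpha a_ia^i)}$. This eliminates the curvature:
\begin{equation}
b\frac{dY}{dU}=V\Big\langle N\Big[\Sigma^2+\frac{2b}3K^2-\Lambda-W+\frac{\rho+3P}2\Big]\Big\rangle-\frac32T .
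\label{dY}
\end{equation}

\subsection{Decay without symmetry}

We measure the time elapsed since an initial slice $U_0$ by
\begin{equation}
t(U)=\int_{U_0}^U\big(\min N\big)\,dU ,
\end{equation}
where the minimum is taken over each slice. Every observer moving along $u^\mu$ ages by at least $t$, and in a homogeneous Universe $t$ is cosmic time. Put
\[
M=\frac32+\frac{w_+}{2w_-},\qquad C=\max\{48b,\ 32Mw_+\},\qquad t_0=\frac{|\Lambda|\,\av\ell^3}{Mw_-}\bigg|_{U_0}.
\]

\begin{theorem}
Consider a smooth solution of (\ref{act}), for any $\rho_v$, whose slices are compact without boundary. Assume that $\rho\ge0$, $\rho+3P\ge0$ and $\av{\mathcal R}\le\av\rho$ on every slice with $U\ge U_0$. Then $\Lambda<0$ and
\begin{equation}
\Big\langle\frac{\Sigma^2}2+\frac b3K^2+\frac\rho2\Big\rangle<|\Lambda| .
\label{control}
\end{equation}
(i) If $K\ge0$ throughout, then for $t>t_0$
\begin{equation}
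|\Lambda|\le\frac{C^3}{w_-^2\,(t-t_0)^2}.
\label{main}
\end{equation}
(ii) Whatever the sign of $K$, if $\inf V>0$ and $t\to\infty$, then $\Lambda\to0$.
\end{theorem}

\begin{proof}
Write $L=-\Lambda$, so that $dL=-dU$. Averaging (\ref{ham}) removes the divergence. Since $\av{\mathcal R}\le\av\rho$ and $W>0$, we get $L>0$ and (\ref{control}). The Cauchy--Schwarz inequality then gives
\begin{equation}
bY\le V\sqrt{3bL}.
\label{cs}
\end{equation}
Equations (\ref{W}) and (\ref{lapse}) imply $NW\le w_+\ell/2w_-$. Hence (\ref{dT}) and (\ref{dY}) give
\[
b\,\frac{dY}{dU}\ge L\,\frac{dT}{dU}-MT .
\]
Integrate from $U_1$ to $U$, where $0\le U-U_1\le L(U)/4M$. Because $L$ decreases and $T$ increases,
\begin{equation}
bY\ge bY_1+L\big(\tfrac34T-T_1\big).
\label{window}
\end{equation}
Here the subscript 1 refers to $U_1$, and the other quantities are evaluated at $U$. Also, (\ref{lapse}) at the point where $\ell$ is smallest shows that
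\begin{equation}
\min N\le\frac{\av\ell^3}{2w_-}.
\label{minN}
\end{equation}

(i) Now $Y\ge0$ and $V$ is nondecreasing. Choose $U_1=\max\{U_0,\,U-L/4M\}$. There are three cases.

If $T_1\le T/2$, then (\ref{cs}) and (\ref{window}) give $LT/4\le V\sqrt{3bL}$, so $\av\ell^2\le48b/L$.

If $T_1>T/2$ and $U_1=U-L/4M$, then $\ln T$ grows by less than one on $[U_1,U]$. At some $U'$ in this interval $d\ln T/dU<4M/L$. By (\ref{lapse}), (\ref{dT}) and Jensen's inequality,
\[
\frac{d\ln T}{dU}=\frac{\av N}{\av\ell}\ge\frac{\av\ell^2}{2w_+},
\]
so $\av\ell^2<8Mw_+/L(U)$ at $U'$. Between $U'$ and $U$ the ratio $T/V$ can at most double. Hence $\av\ell^2\le32Mw_+/L$ at $U$.

If $T_1>T/2$ and $U_1=U_0$, then $\av\ell$ is at most twice its initial value. This case requires $U-U_0\le L(U_0)/4M$, so by (\ref{minN}) it contributes at most $t_0$ to $t$.

In the first two cases $\av\ell^2\le C/L$. Therefore
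\[
t\le t_0+\frac{C^{3/2}}{2w_-}\int_L^\infty\frac{dx}{x^{3/2}}=t_0+\frac{C^{3/2}}{w_-\sqrt L},
\]
which is (\ref{main}).

(ii) Suppose that $L$ decreases to $L_\infty>0$. Then $U$ increases to a finite $U_\infty$. Fix $U_1$ with $U_\infty-U_1\le L_\infty/4M$. For all $U>U_1$, (\ref{cs}) and (\ref{window}) give
\[
\tfrac34L\av\ell\le\sqrt{3bL}+(LT_1-bY_1)/V .
\]
The right side is bounded, so $\av\ell$ is bounded. By (\ref{minN}), $t$ is bounded too, contrary to the assumption.
\end{proof}

The coefficient in (\ref{main}) contains neither the vacuum energy nor the initial data. In General Relativity with $\rho_v>0$, the same hypotheses give $\av{K^2}\ge3\rho_v$ on every slice. This is the inequality behind Wald's theorem that initially expanding Bianchi models other than type IX approach de Sitter space \cite{wald}. Here (\ref{control}) and (\ref{main}) force the mean square expansion and shear to zero, so the decay of $\Lambda$ is visible in the metric to which matter couples. The curvature hypothesis allows inhomogeneities of either sign and holds with strict inequality in a flat FRW Universe containing matter.

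\subsection{The global attractor}

We next show that ordinary matter is not cancelled along with the vacuum energy. For a flat FRW metric, equations (\ref{dT}), (\ref{dY}) and (\ref{ham}) become
\begin{equation}
\dot\ell+3H\ell=1,\qquad 2b\dot H=\rho+P-\frac{2w}{\ell^2},
\label{frw}
\end{equation}
\begin{equation}
-\Lambda=3bH^2+\rho+W .
\label{fried}
\end{equation}
With conservation of matter they imply $\dot\Lambda=2w/\ell^3$, in agreement with (\ref{lapse}). The initial values of $a>0$, $\ell>0$ and $H$ are free, and (\ref{fried}) gives that of $U$. In particular, no initial relation between $H^2$ and $\rho$ is imposed.

Let matter be a finite mixture $\rho=\sum_i\rho_ia^{-3\gamma_i}$, with constants $\rho_i>0$ and $\gamma_1<\gamma_2<\cdots$. Write $\gamma=\gamma_1$ and assume $2/3\le\gamma<2$. Dust has $\gamma_i=1$ and radiation has $\gamma_i=4/3$.

\begin{theorem}
Suppose that $w(\ell)$ equals a constant $w$ for large $\ell$. Define
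\begin{equation}
\Omega(p)=\frac{w(1+3p)^2}{p}-b ,
\label{Om}
\end{equation}
and let $p$ be the smallest number with $p\ge2/(3\gamma)$ and $\Omega(p)\ge0$. For every $\rho_v$ and all initial data, including contracting ones, the solution exists for all later times, and
\begin{equation}
Ht\to p,\qquad\frac{\rho}{3H^2}\to\Omega(p),\qquad t^2\Lambda\to-w(1+3p)^3 .
\label{limits}
\end{equation}
\end{theorem}

\begin{proof}
The right side of (\ref{fried}) decreases. So $H$ is bounded, and $a$ and $\ell$ are bounded away from zero. They grow at most exponentially, and the solution exists for all later $t$. Theorem 1(ii), applied on a torus, gives $\Lambda\to0$. Hence $W\to0$ and $\ell\to\infty$, and we may take $w$ to be constant.

Put $V=a^3$ and $T=\ell V$, so that $\dot T=V$ and $dV/dT=3H$. Define
\[
\tau=\ln T,\qquad m=\frac{3p}{1+3p}\in(\tfrac12,1),\qquad V=T^my(\tau).
\]
Since $V$ is bounded below, $\tau\to\infty$. The second equation in (\ref{frw}) becomes
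\begin{equation}
y''+\nu y'+cy=\sum_ic_i\,e^{-\epsilon_i\tau}\,y^{-1-\gamma_i},
\label{osc}
\end{equation}
where
\[
\nu=2m-1,\quad c=\frac{m(1-m)\Omega(p)}b,\quad c_i=\frac{3\gamma_i\rho_i}{2b},\quad\epsilon_i=m(2+\gamma_i)-2 .
\]
Here $\nu,c_i>0$ and $c,\epsilon_i\ge0$. By the definition of $p$, at least one of $c$ and $\epsilon_1$ vanishes. The energy
\[
E=\tfrac12y'^2+\tfrac12cy^2+\sum_i\frac{c_i}{\gamma_i}e^{-\epsilon_i\tau}y^{-\gamma_i}
\]
satisfies $E'\le-\nu y'^2$. We shall show that $y'/y\to0$ and find the limit of $\rho\ell^2=\sum_i\rho_ie^{-\epsilon_i\tau}y^{-2-\gamma_i}$.

\emph{Case $c>0$, $\epsilon_1=0$.} The bound on $E$ keeps $y'$ bounded and $y$ in a compact subset of $(0,\infty)$. Let $J(y)$ be $cy^2/2+c_1y^{-\gamma}/\gamma$ minus its minimum value, which is attained at $y_*^{2+\gamma}=c_1/c$. With $x=y-y_*$, equation (\ref{osc}) reads $x''+\nu x'+J_y=\eta$, where $\eta$ decays exponentially. The function
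\[
F=\tfrac12\big(x'+\tfrac\nu2x\big)^2+\tfrac18\nu^2x^2+J
\]
obeys
\[
F'=-\tfrac\nu2\big(x'^2+xJ_y\big)+\eta\big(x'+\tfrac\nu2x\big).
\]
Since $J_{yy}\ge c$, we have $xJ_y\ge\max\{J,cx^2\}$. Thus $F'\le-\kappa F+O(|\eta|)$ for some $\kappa>0$, and $x$ and $x'$ decay exponentially. Hence $\rho\ell^2\to\rho_1c/c_1=m^2\Omega/3$, where we used $\gamma m=2(1-m)$.

\emph{Case $c=\epsilon_1=0$.} Here $y'$ is bounded and $e^{\nu\tau}y'$ increases, so $y$ is eventually monotonic. If $y$ were bounded, $y''+\nu y'$ would exceed a positive constant, which would make $y$ unbounded. So $y\to\infty$, $y'/y\to0$ and $\rho\ell^2\to0$.

\emph{Case $c=0$, $\epsilon_1>0$.} Again $e^{\nu\tau}y'$ increases. If $y'$ is ever nonnegative, $y$ increases afterwards. The right side of (\ref{osc}) then decays exponentially, and so does $y'$. Otherwise $e^{\nu\tau}y'$ is negative and bounded, so $y'=O(e^{-\nu\tau})$ and $y$ has a limit. Were the limit zero, we would have $y=O(e^{-\nu\tau})$ and
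\[
(e^{\nu\tau}y')'\ge\text{const}\cdot e^{[2-(2+\gamma)(1-m)]\tau}\to\infty ,
\]
contradicting boundedness. Either way $y$ has a positive limit, $y'\to0$ and $\rho\ell^2\to0$.

In all cases $3H\ell=m+y'/y\to m$. By (\ref{frw}), $\ell/t\to1-m=1/(1+3p)$. This gives the first two limits in (\ref{limits}). The third follows by integrating $\dot\Lambda=2w/\ell^3$ from $t$ to infinity.
\end{proof}

The role of $b>0$ is visible in (\ref{osc}). It makes both $c$ and $c_1$ positive, so the matter scaling solution lies at the bottom of a convex, confining potential. For $b<0$, as in the Einstein--Hilbert action, the same solution lies at a maximum.

We show below that Newton's constant is given by $8\pi G_N=(1-\alpha/2)^{-1}$. Theorem 2 and equations (\ref{frw}) have the following consequences.

\emph{Matter and radiation eras.} For dust, $\Omega=27w/2-b$. A dust era with $a\sim t^{2/3}$ is therefore the global attractor whenever $w>2b/27$. For radiation, $\Omega=25w/2-b$, and the condition is $w>2b/25$. The standard relation $3H^2=8\pi G_N\rho$ holds on these attractors when $w$ equals, respectively,
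\begin{equation}
w_d=\tfrac2{27}\big(1+b-\tfrac\alpha2\big),\qquad w_r=\tfrac2{25}\big(1+b-\tfrac\alpha2\big).
\label{wd}
\end{equation}
With $w=w_d$, every solution containing dust, with or without radiation, tends to the Einstein--de Sitter Universe. The cosmological term that an observer would infer, $3H^2-8\pi G_N\rho$, is then $o(t^{-2})$ however large it was initially.

\emph{Acceleration.} We have $p>1$ exactly when $w<b/16$, and every such $p$ occurs. The accelerating power law with a $t^{-2}$ cosmological term found in \cite{bis} is thus recovered as a global attractor of the full equations, at constant $G_N$. Any nonincreasing $w(\ell)$ with positive bounds satisfies (\ref{W}). So $w$ may equal $w_d$ up to some $\ell_*$ and fall below $b/16$ afterwards, in which case acceleration follows the matter era.

\emph{The standard history.} Let $a(t)$ be a flat $\Lambda$CDM history with radiation and dust, from the big bang at $t=0$ to any finite time. Define $\ell$ by (\ref{clock}) with lower limit zero. Since $H$ decreases, $3H\ell<1$, and $\ell$ increases. Set
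\[
w(\ell)=\tfrac12(1+8\pi G_Nb)\,\ell^2(\rho+P).
\]
This function is positive and tends to $w_r$ as $t\to0$. Also $w/\ell^3$ has negative derivative. It can therefore be extended to satisfy (\ref{W}). Using $\dot H=-4\pi G_N(\rho+P)$, one sees that $a(t)$ solves (\ref{frw}) exactly, with the same $W$ for every $\rho_v$.

\subsection{Perturbations}

Consider a perfect fluid with $\rho+P>0$ and $c_m^2=dP/d\rho\ge0$ on any flat FRW solution. We keep $U$ unperturbed and use the background cosmic time. For scalar modes the lapse is $1+A$, the shift is $N_i=\partial_iB$, the spatial metric is $a^2e^{2\zeta}\delta_{ij}$, and the covariant fluid velocity is $-\partial_i\theta$. Let $q=k/a>0$ be the physical wavenumber.

Linearizing (\ref{lapse}) gives $\delta W=-\mu A$, where $\mu=W'^2/W''>0$. Equation (\ref{ham}) and the momentum constraint become
\begin{equation}
(\alpha q^2+\mu)A=\delta\rho-2q^2\zeta+2bH\,\delta K,\qquad b\,\delta K=\tfrac32(\rho+P)\theta-q^2B .
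\label{con}
\end{equation}
The definition of $K$, the traceless spatial equation and conservation of matter give
\begin{align}
\dot\zeta&=HA+\tfrac13(\delta K-q^2B),\nonumber\\
\dot B&=-HB-A-\zeta,\nonumber\\
\dot\theta&=A+c_m^2\big[3H\theta+\delta\rho/(\rho+P)\big],\label{evol}\\
\delta\dot\rho&=-3H(1+c_m^2)\delta\rho-(\rho+P)\big[3\dot\zeta+q^2(\theta+B)\big].\nonumber
\end{align}
The remaining equations follow from diffeomorphism invariance. The second line of (\ref{evol}) is the same as in General Relativity, because the added terms in (\ref{act}) have no anisotropic stress at linear order. It says that the two Bardeen potentials coincide: $\Phi=A+\dot B=-\zeta-HB$.

\begin{theorem}
(i) On every such background the linear equations are regular at all wavelengths. Tensor and vector modes obey the equations of General Relativity. At short wavelengths the one additional scalar mode has positive kinetic energy and squared speed
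\begin{equation}
c_s^2=\frac{(1+b)(2-\alpha)}{3b\alpha}>0 .
\end{equation}
(ii) On the dust scaling solution with constant $w>2b/27$, let $\Delta=\delta\rho/\rho+3H\theta$ be the comoving density contrast. Let $\Gamma$ be the constant $4\pi G_N\rho t^2$, and let $r>0$ solve $r(r+\frac13)=\Gamma$. For every Fourier mode $t^{-r}\Delta$ has a finite limit. For generic data the limit is nonzero, and
\begin{equation}
q^2\Phi=-4\pi G_N\rho\Delta\,[1+o(1)].
\label{poisson}
\end{equation}
For $w=w_d$ one has $r=2/3$, so $\Delta$ grows as $a$ and $\Phi$ tends to a constant.
\end{theorem}

\begin{proof}
(i) The coefficients $b$ and $\alpha q^2+\mu$ never vanish. Hence (\ref{con}) determines $\delta K$ and $A$, and (\ref{evol}) is a linear system with smooth coefficients, even where $H=0$.

Tensor modes can be written as $h_{ij}=a^2(e^{s})_{ij}$ with $s_{ij}$ transverse and traceless, and vector modes as a transverse shift. Neither changes $N$, $K$ or $\sqrt h$, so the added terms in (\ref{act}) do not affect them.

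For scalar modes, the terms in (\ref{adm}) containing $\Lambda$, $W$ and $\ell$ have no derivatives, and minimally coupled matter does not mix with the metric at leading order in derivatives. Apart from the usual fluid terms, the leading quadratic Lagrangian is
\[
a^3\Big[\tfrac13q^4B^2+\tfrac b3(3\dot\zeta+q^2B)^2+q^2\big(\zeta^2+2A\zeta+\tfrac\alpha2A^2\big)\Big].
\]
Eliminating $A$ and $B$ leaves $\frac{3b}{1+b}a^3(\dot\zeta^2-c_s^2q^2\zeta^2)$. This agrees with the flat-space result of khronometric gravity \cite{bps,gss}.

(ii) Put $v=\theta+B$ and $Z=q^2B-\delta K$. For dust, (\ref{con}) and (\ref{evol}) are equivalent to
\begin{gather*}
(\alpha q^2+\mu)A=\rho\Delta+2q^2\Phi,\qquad bZ=(1+b)q^2B-\tfrac32\rho(v-B),\\
\dot v=\Phi,\qquad \dot B=\Phi-A,\\
\dot\Delta=-q^2v+Z+3\dot H(v-B),\qquad\dot\Phi=-H\Phi+\tfrac13Z-\dot HB .
\end{gather*}
On the background $Ht=2/3$, while $\mu t^2$ and $\Gamma=\rho t^2/(2-\alpha)$ are constant. Let $Q=qt\propto t^{1/3}$ and $z=(1+b)qB/(3bc_s)$, and define
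\begin{gather*}
X_1=\frac\Delta{Q^2},\qquad X_2=\frac vt+\frac z{c_sQ},\\
X_3=\Phi+\Gamma X_1,\qquad X_4=z-\Big(\Gamma+\frac{\rho t^2}{2b}\Big)\frac v{c_sQt}.
\end{gather*}
This change of variables is invertible for large $Q$. The two algebraic equations give
\[
\Phi-A=-\frac{2-\alpha}{\alpha}X_3+O\Big(\frac{|X|}{Q^2}\Big),\qquad
tZ=3c_sQz-\frac{3\rho t}{2b}\,v+O\Big(\frac{|X|}Q\Big).
\]
With a prime now denoting $t\,d/dt$, the evolution equations become
\begin{align*}
X_1'&=-\tfrac23X_1-X_2, & X_3'&=-\tfrac23X_3+c_sQX_4,\\
X_2'&=-\Gamma X_1-X_2, & X_4'&=-\tfrac23X_4-c_sQX_3,
\end{align*}
up to errors $O(|X|/Q)$. The left block has eigenvalues $r-\frac23$ and $-r-1$. The right block is a rotation combined with decay as $t^{-2/3}$.

Diagonalize the left block and set $\hat X=t^{2/3-r}X$. Then $|\hat X|'\le O(Q^{-1})|\hat X|$. Since $\int^\infty dt/(tQ)$ converges, Gr\"onwall's inequality shows that $\hat X$ is bounded. The component belonging to the eigenvalue $r-\frac23$ therefore has an integrable derivative and converges. The other components are damped and have sources tending to zero, so they tend to zero.

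The limit is a linear function of the initial data. It is not identically zero, since data along the growing eigenvector at a late time change only by a relative amount $O(1/Q)$. When it is nonzero, $X_3/X_1\to0$, which is (\ref{poisson}). For $w=w_d$ we have $\Gamma=2/3$ and hence $r=2/3$.
\end{proof}

On Solar System scales one may neglect the terms containing $\Lambda$, $W$ and $\ell$, which are of order $H^2$. What remains is khronometric gravity with luminal tensor modes. Its preferred-frame parameters are $O(\alpha)$, and the bounds on them collected in \cite{gss} are met for $\alpha\lesssim10^{-7}$. The usual cosmological bound on the coefficient of $K^2$ assumes a constant $\Lambda$ and does not apply here.

\section{Discussion}

The $t^{-2}$ decay proposed in \cite{bis} does not require atomic and gravitational units to drift apart. With the running unit tied to the four-volume, it becomes a nonlinear estimate for inhomogeneous spacetimes, valid for any vacuum energy. Radiation and matter eras are attractors of the same dynamics. Weinberg's theorem does not apply because $U$ is never constant. The contribution of matter loops to $\rho_v$ only shifts $U$. A phase transition leaves new initial data behind, and the theorems apply to those data once it has ended.

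These results do not yet make a complete cosmology. Theorem 1 is an estimate on solutions for as long as they exist and satisfy its hypotheses. We have proved global existence only in the FRW case, where the approach to the attractor may include contraction and bounces. The theory has a preferred foliation, and its scalar mode is superluminal for small $\alpha$. We have not studied loops of the graviton or of $U$, nor the generation of primordial fluctuations.

The scale of the present acceleration enters through $w(\ell)$ and is not predicted. Moreover, no constant $w$ equals both values in (\ref{wd}). With $w=w_d$, small $\alpha$ and $b<25/2$, the value of $H^2$ on the radiation attractor exceeds the standard one by the factor $27/(25-2b)$, which is at least $1.08$. A similar effect, with a factor $4/3$, occurs in the gravitational aether proposal \cite{aether}. Nucleosynthesis gives $0.99^{+0.06}_{-0.05}$ at $2\sigma$ for this factor \cite{bbn}, so a strictly constant $w$ is disfavoured. The function $w(\ell)$ constructed in section 3.3 removes the discrepancy, at the cost of encoding the epoch of matter--radiation equality. Finally, perturbations near the Hubble scale differ from those of General Relativity. Equations (\ref{con}) and (\ref{evol}) are the starting point for testing this difference against the microwave background.

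\begin{thebibliography}{99}
\bibitem{wein} S. Weinberg, Rev. Mod. Phys. {\bf 61}, 1 (1989).
\bibitem{dirac} P. A. M. Dirac, Nature {\bf 139}, 323 (1937); Proc. R. Soc. Lond. A {\bf 333}, 403 (1973).
\bibitem{bis} Y. Bisabr, arXiv:1904.09336.
\bibitem{dolgov} A. D. Dolgov, in \emph{The Very Early Universe} (Cambridge University Press, 1983); L. H. Ford, Phys. Rev. D {\bf 35}, 2339 (1987).
\bibitem{bis2} Y. Bisabr, arXiv:2610.15636.
\bibitem{ek} V. Emelyanov and F. R. Klinkhamer, Phys. Rev. D {\bf 85}, 103508 (2012).
\bibitem{fab} C. Charmousis, E. J. Copeland, A. Padilla and P. M. Saffin, Phys. Rev. Lett. {\bf 108}, 051101 (2012); E. J. Copeland, A. Padilla and P. M. Saffin, arXiv:1208.3373.
\bibitem{bauer} F. Bauer, J. Sol\`a and H. \v Stefan\v ci\'c, Phys. Lett. B {\bf 678}, 427 (2009).
\bibitem{brax} P. Brax and P. Valageas, arXiv:1903.04825.
\bibitem{evnin} O. Evnin, V. Massart and K. Nguyen, arXiv:2010.05927.
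\bibitem{tian} S. X. Tian, arXiv:2608.07318.
\bibitem{seq} N. Kaloper and A. Padilla, Phys. Rev. Lett. {\bf 112}, 091304 (2014). See also J. Khoury, B. Muntz and A. Padilla, arXiv:2604.08659.
\bibitem{al} S. Appleby and E. V. Linder, arXiv:1805.00470.
\bibitem{kt} A. Khan and A. Taylor, JCAP {\bf 10}, 075 (2022), arXiv:2201.09016.
\bibitem{ab} S. Appleby and R. C. Bernardo, arXiv:2202.08672.
\bibitem{llr} F. Hofmann and J. M\"uller, Class. Quantum Grav. {\bf 35}, 035015 (2018).
\bibitem{ht} M. Henneaux and C. Teitelboim, Phys. Lett. B {\bf 222}, 195 (1989).
\bibitem{age} R.-G. Cai, Phys. Lett. B {\bf 657}, 228 (2007); C. Gao, arXiv:1108.5827.
\bibitem{bps} D. Blas, O. Pujol\`as and S. Sibiryakov, Phys. Rev. Lett. {\bf 104}, 181302 (2010); JHEP {\bf 04}, 018 (2011).
\bibitem{cusc} N. Afshordi, D. J. H. Chung and G. Geshnizjani, Phys. Rev. D {\bf 75}, 083513 (2007).
\bibitem{mina} M. Minamitsuji, arXiv:0905.3892.
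\bibitem{wald} R. M. Wald, Phys. Rev. D {\bf 28}, 2118 (1983).
\bibitem{gss} A. E. G\"umr\"uk\c c\"uo\u glu, M. Saravani and T. P. Sotiriou, arXiv:1711.08845.
\bibitem{aether} N. Afshordi, arXiv:0807.2639.
\bibitem{bbn} J. Alvey, N. Sabti, M. Escudero and M. Fairbairn, Eur. Phys. J. C {\bf 80}, 148 (2020).
\end{thebibliography}

\end{document}
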